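\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Distributed Kalman Filtering of Massive Unstable Fields:\\ Exact Size-Independent Thresholds for Random Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
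When a Kalman filter receives a random subset of the observations in each epoch, as in gossip-based distributed filtering, its error covariance obeys a random Riccati equation (RRE). The known stability thresholds for this equation concern systems of fixed dimension. This paper determines the delivery rate that keeps the error per site bounded uniformly in the size of the system. Consider any detectable, spatially invariant field with finite-range dynamics and sensors, on a lattice of any dimension. It is shown that the $\alpha$-th moment of the local mean-squared error is bounded uniformly in time and size if and only if $(1-p)e^{2\alpha\beta}<1$. Here $p$ is the delivery probability, and $\beta$ is the largest growth rate per observation of a \emph{glider}, an unstable travelling wave that only finitely many sensors can see. Generic dynamics have no gliders. The phase transition of Kalman filtering with intermittent observations then disappears: every $p>0$ suffices, however unstable the field. The same conclusion is proved for heterogeneous, time-varying couplings. The threshold is attained by a distributed filter whose memory and communication radius do not depend on the size. It also gives the exact critical gossip rate of the Modified Gossip Interactive Kalman Filter on the complete graph. Finally, when the sensors measure the state directly, the typical error of an unstable field is shown to be $\exp(\Theta(1/p))$.
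\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Sensor networks often monitor systems, such as power grids and fluid flows, whose dimension grows with the network. A filter in such a network seldom sees all of the data. Packets are lost, sensors sleep, and gossip protocols deliver only a random part of what has been measured. The error covariance then evolves by a random Riccati equation (RRE). The basic design question is how much must be delivered to keep the error at each location bounded when the system is both unstable and very large.

In \cite{Sinopoli}, it is shown that intermittent observations produce a phase transition. For a scalar system with pole $\lambda$, $|\lambda|>1$, the mean error covariance is bounded exactly when the arrival probability exceeds $1-|\lambda|^{-2}$. Partial losses are treated in \cite{LiuGoldsmith}, tail distributions in \cite{MoSinopoli}, and weak convergence in \cite{KSM}. In \cite{ParkSahai}, the critical probability of a general finite-dimensional system is expressed through eigenvalue cycles. Stability criteria for random measurement matrices and for arrays of sensors are given in \cite{Marelli,Sui}. On the distributed side, \cite{KarMoura} proves stochastic boundedness for a filter that travels through the network by gossip. In \cite{Li}, observation dissemination is added to that filter, giving the Modified Gossip Interactive Kalman Filter (M-GIKF). Large deviation bounds are obtained there for the invariant measure of its RRE as the gossip rate tends to infinity. Distributed observers over random networks remain an active subject \cite{DoLee}.

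These results fix the dimension of the state. They can decide whether the error of a given system is finite, but not whether it stays bounded as the system grows. The analysis of \cite{Li}, although motivated by massive data sets, relies on epochs in which the filter receives every observation. At a fixed delivery rate per sensor, such epochs are exponentially rare in the size of the network. Spatially extended systems are studied in \cite{Bamieh,KhanMoura}, but without random losses. In \cite{Vakili}, high-dimensional Riccati recursions are studied by random-matrix methods, which concern random rather than spatially local models. To our knowledge, no exact size-independent threshold has been available for spatially coupled unstable systems.

This paper gives such a threshold for all detectable, spatially invariant systems of finite range. The threshold does not depend on the spectral radius. It depends only on unstable waves that remain visible to a bounded number of sensors. Every other disturbance spreads as it grows, so the probability of missing it for $t$ epochs decays faster than any exponential in $t$. For example, uncoupled copies of a scalar system with pole $\lambda>1$ require $p>1-\lambda^{-2}$. After any nonzero nearest-neighbor coupling is added, every $p>0$ suffices for all large systems.

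The proof has three parts. First, a counting argument shows that hidden solutions have negligible entropy, so each can be charged the probability of missing its own support. Second, we classify the solutions that have a sparse support. Third, a local filter cancels all but the hidden part of its error once per block of epochs. The counting is the linear case of the zero-pattern method \cite{RBG}. The classification uses theorems on vanishing sums \cite{BM,Voloch} and on linear recurrences \cite{Schmidt}. The reduction to periodic zero patterns extends the eigenvalue cycles of \cite{ParkSahai}. The term glider, and the contrast between gliders and spreading solutions, come from cellular automata \cite{Gutschow}. Lower bounds on the supports of lattice solutions play a similar role in discrete unique continuation \cite{DingSmart}.

Section~\ref{sec:setup} describes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:inter} bounds the growth of sparse solutions, and Section~\ref{sec:filter} constructs the local filter. Section~\ref{sec:proofs} completes the proofs of the thresholds. Section~\ref{sec:examples} gives examples and Section~\ref{sec:concl} concludes. The longer arguments are in the appendices.

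\subsection{Notation and Preliminaries}

\textbf{Fields and symbols:} A field is a vector-valued function on $\Z^d$ or on $V_n=(\Z/n\Z)^d$. We write $|i|$ for the maximum norm of a site, and $\|\cdot\|$ for the supremum norm of a field or vector. An absolutely summable field $g$ on $\Z^d$ is identified with $g(z)=\sum_i g(i)z^i$, where $z$ ranges over the unit torus $\mathbb{T}^d$. Finitely supported fields are then Laurent polynomials, and multiplication by $z^u$ is translation by $u$. A finite-range convolution is identified with its Laurent polynomial symbol. The letters $c$ and $c'$ denote positive constants that do not depend on $n$ or on time. Table~\ref{tab} lists the main symbols.

\textbf{Vanishing sums} \cite{BM,Voloch}\textbf{:} Let $\mathbb{K}$ be a function field of one variable and genus $\mathfrak g$ over an algebraically closed field of characteristic zero. Let $S$ be a finite set of places. Suppose that $u_1+\dots+u_\nu=0$, that the $u_j\in\mathbb{K}\setminus\{0\}$ have no zeros or poles outside $S$, and that no proper nonempty subsum vanishes. Then
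\begin{equation}\label{eq:BM}
\deg(u_j/u_{j'})\le \nu^2(|S|+2\mathfrak g)\quad\text{for all } j,j',
\end{equation}
where $\deg$ counts poles with multiplicity.

\textbf{Zeros of recurrences} \cite{Schmidt}\textbf{:} Consider a complex linear recurrence sequence that is not identically zero. Suppose that its characteristic roots are nonzero and that no ratio of two distinct roots is a root of unity. Then the number of its zeros is bounded by a function of its order alone.

\begin{table}[t]
\caption{Main Symbols}\label{tab}
\centering
\begin{tabular}{c|l}
\hline
$d,\ n,\ m$ & lattice dimension, side length, state dimension per site\\
$F,\ C$ & dynamics and stacked observation operator\\
$\I_k,\ p$ & sensors delivered in epoch $k$, delivery probability\\
$e_k(i)$ & conditional mean-squared error at site $i$\\
$\wt$ & number of nonzero sensor readings\\
$\beta$ & glider exponent, defined in \eqref{eq:beta}\\
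$\Gamma$ & gain of hidden solutions, defined in \eqref{eq:gain}\\
\hline
\end{tabular}
\end{table}

\section{Distributed Kalman Filtering: Algorithms and Assumptions}\label{sec:setup}

\subsection{Problem Setup}

\textbf{Signal/Observation Model:} The state is a field $x_k:V_n\to\R^m$, and each site carries $q$ sensors:
\begin{equation}\label{eq:model}
x_{k+1}=Fx_k+w_k,\qquad y_k^{s,i}=(C_sx_k)(i)+v_k^{s,i},\qquad 1\le s\le q,\ i\in V_n .
\end{equation}
The operators $F$ and $C_s$ are real finite-range convolutions whose symbols do not depend on $n$. The sensors may be vector valued, and $C$ stacks the $C_s$. The vectors $x_0(i)$ and $w_k(i)$ have law $\mathcal N(0,Q)$, and $v_k^{s,i}$ has law $\mathcal N(0,R_s)$. All of them are independent, and $Q$ and the $R_s$ are positive definite. There are $N=qn^d$ sensors. Periodic heterogeneity is covered by taking a unit cell as one site.

\textbf{Detectability: Assumption D.1} The pair $(F(z),C(z))$ is detectable for every $z\in\mathbb{T}^d$.

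This is the usual condition for spatially invariant filtering without losses \cite{Bamieh}. No single sensor needs to detect any mode.

\textbf{Communication Model:} In epoch $k$ the filter receives the labelled observations of a random set $\I_k$ of sensors. The sets are independent of the signal and the noises. Fix $p\in(0,1)$. We use two assumptions, the second being a special case of the first.
\begin{itemize}
\item[\textbf{(E.1)}] The $\I_k$ are independent, and $\Prb(\I_k\cap S=\emptyset)\le(1-p)^{|S|}$ for every set $S$ of sensors.
\item[\textbf{(E.2)}] Each observation is delivered with probability $p$, independently of all the others.
\end{itemize}
Given the delivered sets, the prediction error covariance satisfies the RRE $P_{k+1}=f_{\I_k}(P_k)$, $P_0=I\otimes Q$, where
\begin{equation}\label{eq:rre}
f_\I(P)=FPF^T+I\otimes Q-FPC_\I^T(C_\I PC_\I^T+R_\I)^{-1}C_\I PF^T .
\end{equation}
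Each $f_\I$ is monotone in the positive semidefinite order. The conditional mean-squared error at site $i$ is $e_k(i)=\tr P_k(i,i)$.

\begin{definition}[Size-Independent Stability]
Let $\alpha>0$. The RRE is \emph{$\alpha$-stable} if, for some $n_0$,
\[
\sup_{n\ge n_0}\ \sup_{k,i}\ \E\big[e_k(i)^\alpha\big]<\infty .
\]
The same term applies to any filter, with its own conditional mean-squared error in place of $e_k(i)$. A filter is \emph{local} if each site has a bounded memory and uses only the estimates and delivered observations of sites within a bounded distance, with bounds that do not depend on $n$.
\end{definition}

The case $\alpha=1$ is mean-square stability. In a local filter the estimates are exchanged reliably, as the filter states are in the M-GIKF. Only observations are lost.

\subsection{Prior Work: Algorithm M-GIKF}

In the M-GIKF \cite{Li}, the sensors are the nodes of a graph, and each node holds a Kalman filter. Neighbors swap filters once per epoch. During the epoch the new observations also travel as tokens: each link has an independent Poisson clock, and at each tick its endpoints swap their tokens. A node then updates its filter with all the tokens that have visited it.

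The two swapping mechanisms are independent. Given the filter swaps, the covariance held by any node therefore follows \eqref{eq:rre} with independent sets $\I_k$.

\begin{proposition}\label{prop:gossip}
Suppose that each token visits each node during an epoch with probability at least $p$. Then the set $\I$ collected by any node satisfies the inequality in (E.1). On the complete graph with $\gamma_0$ expected ticks per link per epoch, $\Prb(\I\cap S=\emptyset)=e^{-\gamma_0|S|}$ for every $S$ that excludes the node itself.
\end{proposition}

The proof, in Appendix~\ref{app:gossip}, is Liggett's comparison argument \cite[Ch.~VIII]{Liggett}.

\subsection{Gliders}

For a field $g$ on $\Z^d$, let $\wt(Cg)$ be the number of sensors $(s,i)$ with $(C_sg)(i)\ne0$.

\begin{definition}[Glider]
A \emph{glider} is a nonzero, absolutely summable field $g:\Z^d\to\C^m$ such that, for some $\tau\ge1$, $u\in\Z^d$ and $\Lambda\in\C$ with $|\Lambda|>1$,
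\[
F^\tau g=\Lambda z^u g\qquad\text{and}\qquad W:=\sum_{t=0}^{\tau-1}\wt(CF^tg)<\infty .
\]
The \emph{glider exponent} is
\begin{equation}\label{eq:beta}
\beta=\sup_{\text{gliders}}\frac{\ln|\Lambda|}{W},
\end{equation}
with $\beta=0$ if there are no gliders.
\end{definition}

Under D.1, the outputs of a glider cannot vanish at $m$ consecutive times. Otherwise some $F^tg(z)$ would be an unobservable unstable eigenvector of $F(z)^\tau$. Hence $W\ge\tau/m$, and $\beta$ is finite.

\begin{proposition}\label{prop:dich}
Under D.1, $\beta>0$ if and only if $\det(F(z)^\tau-\Lambda z^uI)\equiv0$ for some $\tau\ge1$, $u\in\Z^d$ and $|\Lambda|>1$. In particular, $\beta=0$ if $F(z)$ has at least two terms and its lexicographically first and last coefficients are invertible.
\end{proposition}

\begin{proof}
The symbol of a glider is nonzero on an open subset of $\mathbb T^d$. The determinant vanishes there, and hence identically. Conversely, if the determinant vanishes identically, then the kernel contains a nonzero Laurent polynomial vector $g$, which is a glider. Suppose now that the extreme coefficients are invertible and have exponents $j^-\ne j^+$. Comparing the first and last terms in $F^\tau g=\Lambda z^ug$ gives $u=\tau j^-=\tau j^+$, which is impossible.
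\end{proof}

\section{Main Results and Discussions}\label{sec:main}

\subsection{The Exact Threshold for Spatially Invariant Fields}

\begin{theorem}\label{thm:main}
Assume D.1 and (E.2), and let $\alpha>0$. The following are equivalent:
\begin{itemize}
\item[(a)] the RRE is $\alpha$-stable;
\item[(b)] some local filter is $\alpha$-stable;
\item[(c)] $(1-p)e^{2\alpha\beta}<1$.
\end{itemize}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) require only (E.1). If (c) fails, then $\sup_k\E[e_k(i)^\alpha]=\infty$ for every large $n$. If $\beta>0$, the supremum in \eqref{eq:beta} is attained.
\end{theorem}

\begin{remark}
The critical probability for mean-square stability is thus
\[
p_c=1-e^{-2\beta}.
\]
By Proposition~\ref{prop:dich}, the sensors play no role in whether $p_c=0$, provided that D.1 holds. For any stencil with at least two points, $p_c=0$ on an open dense set of dynamics. For $m=1$, $p_c=0$ unless $F$ is a multiple of a shift.

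The size $n_0$ must depend on $p$, because in a fixed unstable system all $N$ sensors are silent for $t$ epochs with probability $(1-p)^{Nt}$. When the symbols are constant, the sites decouple and gliders reduce to eigenvalue cycles. That case is essentially known \cite{ParkSahai,Marelli}.
\end{remark}

Under (E.2), the law of $P_k$ is stochastically increasing in $k$, since $P_0\preceq f_\I(P_0)$. Condition (c) always holds for small $\alpha$. So for large $n$ the law converges to an invariant measure $\mu_n^p$. Write $e=\tr P(0,0)$.

\begin{corollary}\label{cor:tail}
Assume D.1 and (E.2). Let $\alpha^*=-\ln(1-p)/(2\beta)$, with $\alpha^*=\infty$ if $\beta=0$. For every $\alpha\in(0,\alpha^*)$ there are $c$, $c'$ and $n_0$ such that
\[
c\,x^{-\alpha^*}\le\mu_n^p(e>x)\le c'x^{-\alpha}\qquad\text{for all } n\ge n_0,\ x\ge1 .
\]
The lower bound is omitted if $\beta=0$.
\end{corollary}

\begin{corollary}\label{cor:gossip}
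Assume D.1. Run the M-GIKF on any sequence of graphs on which each token visits each node during an epoch with probability at least $p$. If (c) holds, then the covariance is $\alpha$-stable, uniformly over the nodes. On complete graphs with a fixed rate $\gamma_0>0$ per link, it is $\alpha$-stable if and only if $\gamma_0>2\alpha\beta$.
\end{corollary}

\subsection{Heterogeneous and Time-Varying Fields}

The absence of a threshold does not rely on spatial invariance. Let $\Delta\subset\Z^d$ be a finite set with lexicographically first and last points $j^-\ne j^+$. Replace $F$ by known deterministic operators
\begin{equation}\label{eq:hetero}
(F_kx)(i)=\sum_{j\in\Delta}F_k(i,j)\,x(i-j),\qquad \|F_k(i,j)\|\le a_0,\quad \|F_k(i,j^\pm)^{-1}\|\le a_0 .
\end{equation}

\begin{theorem}\label{thm:hetero}
Assume \eqref{eq:hetero} and (E.1), and let each site have one sensor that measures its state ($q=1$, $C=I$). Then, for every $p>0$ and $\alpha>0$, the RRE and some local filter are $\alpha$-stable. The bound and $n_0$ depend only on $p$, $\alpha$, $\Delta$, $m$, $a_0$ and the noise covariances.
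\end{theorem}

\subsection{The Cost of a Low Delivery Rate}

A zero threshold does not make low rates cheap. For spatially invariant $F$, let
\[
h_n=n^{-d}\sum_\lambda\max(0,\ln|\lambda|),
\]
where the sum is over the eigenvalues of $F$ on $V_n$. This is a Riemann sum of a continuous function on $\mathbb T^d$. It converges to a limit that is positive whenever some $F(z)$ has an eigenvalue outside the unit circle.

\begin{theorem}\label{thm:price}
Assume \eqref{eq:model} with $q=1$ and $C=I$, and assume (E.2). There is a constant $c$ such that, for all $n$ and $p$,
\[
\frac{2h_n}{mp}-c\ \le\ \sup_k\E\ln\big(1+e_k(0)\big)\ \le\ \frac cp .
\]
\end{theorem}

The proof is in Appendix~\ref{app:price}. Its lower bound is the entropy argument behind data-rate theorems \cite{NairEvans}.

\section{Some Intermediate Results}\label{sec:inter}

\subsection{Reading Systems}

Both models can be put in a form in which every coordinate of the state belongs to a sensor.

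\begin{definition}[Reading System]
A \emph{reading system} on fields $\Z^d\to\R^M$ consists of:
\begin{itemize}
\item linear operators $A_b$, $b\ge0$, of range at most $r$ and norm at most $e^a$, where $r,a\ge1$;
\item a convolution $G$ of range at most $r$;
\item a partition of the $M$ coordinates into groups.
\end{itemize}
A \emph{solution} satisfies $X_{b+1}=A_bX_b$. One group, at one site and one step, is a \emph{reading}. The number of nonzero readings of a field $X$ is $\wt(X)$.
\end{definition}

\begin{definition}[Property $H(\beta)$]
The system has property $H(\beta)$ if for all $K,\eta>0$ there is a $J_0$ such that the following holds. Let $X_0,\dots,X_J$ be a solution over any $J\ge J_0$ consecutive steps, with
\[
GX_0=0,\qquad|\supp X_0|\le K,\qquad W:=\sum_{b<J}\wt(X_b)\le KJ .
\]
Then $\|X_J\|\le e^{\beta W+\eta J}\|X_0\|$.
\end{definition}

For the heterogeneous model, take $X_b=x_b$, $A_b=F_b$ and $G=0$, with the coefficients extended periodically to $\Z^d$.

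For the invariant model, one step is $m$ epochs. Let $O$ stack $C,CF,\dots,CF^{m-1}$, and put $X_b=Ox_{mb}$. By the Cayley--Hamilton theorem, there is a Laurent matrix $A$ with
\begin{equation}\label{eq:OA}
OF^m=AO .
\end{equation}
Take $A_b=A$. Let $G$ be a Laurent matrix whose rows span the left kernel of $O$ over $\R(z)$. The groups are the row blocks $C_sF^t$, $0\le t<m$.

In both models, the readings correspond one-to-one to the observations. Each observation equals its reading plus Gaussian noise of bounded variance. Also, $X_{b+1}-A_bX_b$ is Gaussian with bounded variance at each site.

\subsection{Growth of Sparse Solutions}

\begin{lemma}\label{lem:spread}
Under \eqref{eq:hetero}, for every $\theta>0$ and all $J\ge J(\theta,\Delta)$, every nonzero finitely supported solution satisfies $\sum_{b<J}\wt(X_b)\ge\theta J$. In particular, $H(0)$ holds.
\end{lemma}

\begin{proof}
Here $\wt(X)=|\supp X|$. Let $i^-$ and $i^+$ be the lexicographically first and last points of $\supp X_0$. By the invertibility in \eqref{eq:hetero}, the first and last points of $\supp X_b$ are $i^\pm+bj^\pm$. This proves the claim for $\theta=1$.

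Suppose the claim holds for $\theta$ with horizon $L$, from every starting step. We prove it for $3\theta/2$. Assume that $\sum_{b<J}\wt(X_b)<3\theta J/2$. Call $b$ \emph{good} if $\wt(X_b)\le12\theta$ and the two extreme points are more than $D=24rL\theta$ apart. At most $J/8+2D+1$ steps are not good.

At a good step, link support points that are within distance $2rL$ of each other. Each resulting cluster has diameter at most $D$, so there are at least two clusters. They evolve with disjoint supports for $L$ steps. The total weight of these $L$ steps is therefore at least $2\theta L$.

Now cover the good steps $b\le J-L$ greedily by disjoint intervals of length $L$ that start at good steps. This gives a total weight of at least $2\theta(7J/8-2D-1-L)$, a contradiction for large $J$.
\end{proof}

We turn to the invariant model, and allow complex fields. Let $\mathcal M$ be the set of finitely supported $X$ with $GX=0$. Each such $X$ equals $Og$ for some $g\in\C(z)^m$. By \eqref{eq:OA}, $\mathcal M$ is invariant under $A$. It is also invariant under multiplication by Laurent polynomials.

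Consider the eigenvalues of $A$ in an algebraic closure of $\C(z)$. A nonzero eigenvalue $\mu$ is \emph{monomial} if some positive power of $\mu$ is a constant times $z^u$. Otherwise it is \emph{dispersive}.

\begin{lemma}\label{lem:disp}
There are $c,c'$ with the following property. If a finitely supported $X$ has a nonzero component in the generalized eigenspace of a dispersive eigenvalue, then
\[
\big(|\supp X|+|\supp A^bX|\big)^2\ge cb-c'\qquad\text{for all } b\ge0 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:disp}.

Choose $\ell\ge1$ so that the $\ell$-th power of every monomial eigenvalue has the form $\lambda z^v$, with $v\in\Z^d$ and $\lambda\in\C$. Let $\mathcal L_v$ be the finite set of constants $\lambda$ that occur with a given $v$. After replacing $\ell$ by a multiple, we may assume that no ratio of two distinct elements of any $\mathcal L_v$ is a root of unity.

Let $\beta_0$ be the largest value of $\ln|\Lambda|/W$ among gliders with $\tau=m\ell$ and $\Lambda\in\mathcal L_u$. Set $\beta_0=0$ if there are none. The maximum exists because $\Lambda$ takes finitely many values and $W$ is a positive integer.

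\begin{lemma}\label{lem:lift}
Assume D.1. Let $Y\in\mathcal M$ be nonzero, with $A^\ell Y=\lambda z^vY$, $\lambda\in\mathcal L_v$ and $|\lambda|>1$. Then
\[
\ln|\lambda|\le\beta_0\sum_{b<\ell}\wt(A^bY).
\]
\end{lemma}

\begin{proof}
Put $\Theta(z)=F(z)^{m\ell}-\lambda z^vI$. For $z\in\mathbb T^d$, the subspace $\ker O(z)$ is invariant under $F(z)$, and by D.1 the map $\Theta(z)$ is invertible on it. So the linear system
\[
\Theta(z)g=0,\qquad O(z)g=Y(z)
\]
has an injective coefficient matrix at every $z\in\mathbb T^d$. Its least-squares solution $g(z)$ is therefore real analytic on $\mathbb T^d$, and has summable Fourier coefficients.

Write $Y=Og_0$ with $g_0$ rational. Then $O\Theta g_0=0$ by \eqref{eq:OA}. On the dense set where $g_0$ has no pole, adding a suitable element of $\ker O(z)$ to $g_0(z)$ solves the system exactly. By continuity, $g$ solves it everywhere. Thus $g$ is a glider with $\tau=m\ell$, $\Lambda=\lambda$, $u=v$ and $W=\sum_{b<\ell}\wt(A^bY)$.
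\end{proof}

\begin{proposition}\label{prop:H}
Under D.1, the reading system of the invariant model has property $H(\beta_0)$.
\end{proposition}

The proof is in Appendix~\ref{app:H}.

\section{Moment Bounds for a Local Filter}\label{sec:filter}

\subsection{The Gain of Hidden Solutions}

Fix a horizon $J$, and let $\B_b=\{i:|i|\le J^2-rb\}$ for $0\le b\le J$. The values of a solution $X_b$ on $\B_b$ determine $X_{b+1}$ on $\B_{b+1}$.

Given the delivered readings, call a solution \emph{hidden} if the following hold for every $b<J$: the field $GX_b$ vanishes on $\B_b$, and every delivered reading of $X_b$ in $\B_b$ is zero. Define
\begin{equation}\label{eq:gain}
\Gamma=\max\{\|X_J(0)\|:\ X\text{ hidden},\ \|X_0\|\le1\}.
\end{equation}
Only finitely many coordinates of $X_0$ matter, so the maximum exists. Clearly $\Gamma\le e^{aJ}$.

\begin{lemma}\label{lem:gain}
Suppose that $H(\beta)$ holds with $\beta\ge0$, and that $(1-p)e^{\kappa\beta}<1$ for some $\kappa>0$. Suppose also that any $W$ specified readings in the boxes are all undelivered with probability at most $(1-p)^W$. Then $\E[\Gamma^\kappa]\le e^{-cJ}$ for all large $J$. The constants depend only on $p,\kappa,\beta,d,M,r,a$ and the function $J_0(K,\eta)$.
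\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $\theta=(1-p)e^{\kappa\beta+(1+4\kappa)\eta}<1$. Choose $K\ge1$ with $e^{\kappa a}\theta^K<1/2$, and put $\varepsilon=\min(1/4,\eta/(2a))$. Suppose that $\Gamma>0$, and let $X$ attain the maximum. Let $w_b$ be the number of nonzero readings of $X_b$ in $\B_b$, and let $W_b=w_b+\dots+w_{J-1}$. Since $X_J(0)\ne0$, every $w_b$ is at least $1$.

\emph{Step 1: a thin slice.} There is a step $b_0\le\sqrt J$ with $w_{b_0}\le J^{-1/3}W_{b_0}$. Otherwise
\[
W_{\lfloor\sqrt J\rfloor+1}\le e^{-J^{1/6}}W_0<1
\]
for large $J$, because $W_0\le cJ^{2d+1}$. Put $W=W_{b_0}$, so that $W\ge J/2$. Let $Z$ be the set of the $W$ nonzero readings in the boxes from step $b_0$ on. None of them is delivered.

\emph{Step 2: counting.} We count the possible sets $Z$ of size $W$. There are at most $J$ choices of $b_0$. There are at most $(cJ^{2d})^{J^{-1/3}W}$ choices of the nonzero readings at that step.

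These choices confine the restriction of $X_{b_0}$ to $\B_{b_0}$ to a space of dimension at most $MJ^{-1/3}W$. The coordinates in the boxes from step $b_0$ on are at most $cJ^{2d+1}$ linear forms on this space. The forms that vanish at a given point are exactly those in the span of a basis chosen among them. So there are at most $(cJ^{2d+1}+1)^{MJ^{-1/3}W}$ zero patterns.

For large $J$, the total count is at most $e^{\eta W}$. Hence the value $W$ occurs with probability at most $((1-p)e^\eta)^W$.

\emph{Step 3: growth when $W\le KJ$.} Some step $b_1\in[b_0,b_0+\varepsilon J]$ has $w_{b_1}\le K/\varepsilon$. For large $J$, the shells
\[
\{i:\ 3rJj<|i|\le3rJ(j+1)\},\qquad 0\le j\le K/\varepsilon,
\]
all lie in $\B_J$. One of them misses $\supp X_{b_1}$. Let $Y$ be the restriction of $X_{b_1}$ to the box $|i|\le3rJj$ inside that shell. Then $GY=0$ and $|\supp Y|\le K/\varepsilon$.

Up to step $J$, the solution started from $Y$ at step $b_1$ is supported in $|i|\le3rJj+rJ$, and it agrees with $X$ there. Its total weight is thus at most $W$. Apply $H(\beta)$ with the constant $K/\varepsilon$ and the horizon $J-b_1\ge J/2$. For large $J$, this gives
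\[
\Gamma\le e^{\beta W+\eta J}e^{ab_1}\le e^{\beta W+2\eta J}\le e^{(\beta+4\eta)W}.
\]

For $W>KJ$ we use $\Gamma\le e^{aJ}$. Combining the steps,
\[
\E[\Gamma^\kappa]\le\sum_{W\ge J/2}\theta^W+e^{\kappa aJ}\sum_{W>KJ}\theta^W ,
\]
and both terms decay exponentially in $J$.
\end{proof}

\subsection{The Filter}

\begin{proposition}\label{prop:filter}
Consider either model under (E.1). Suppose that its reading system has property $H(\beta)$ and that $(1-p)e^{\kappa\beta}<1$. Then there is a local estimator $\widehat X_b$ of $X_b$, using only observations from steps before $b$, such that
\[
\sup_{n\ge n_0}\ \sup_{b,i}\ \E[\sigma_b(i)^\kappa]<\infty .
\]
Here $\sigma_b(i)$ is the largest root-mean-square error among the coordinates at site $i$, conditional on the delivered sets.
\end{proposition}

\begin{proof}
Take $n>2J^2$, so that the boxes embed in $V_n$ and Lemma~\ref{lem:gain} applies. Consider one coordinate of $X_J(0)$ as a linear functional of $X_0$. On the subspace of hidden solutions it has norm at most $\Gamma$. By the Hahn--Banach theorem, it equals
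\begin{equation}\label{eq:dual}
\varphi(X_0)+\sum c_j\,(\text{delivered coordinates})_j+\sum c'_j\,(\text{coordinates of the }GX_b)_j .
\end{equation}
Here $\varphi$ is supported in $|i|\le J^2+r$, and its coefficients have $\ell^1$ norm at most $\Gamma$. The identity holds for periodic fields, and hence on $V_n$. For the noiseless continuation of the true field, the last sum is zero by $GO=0$ and \eqref{eq:OA}.

Start from $\widehat X_0=0$, and update once every $J$ steps. Each site evaluates the first two terms of the translate of \eqref{eq:dual}. It uses the previous estimate in $\varphi$, and the delivered observations in the first sum. The new error is $\varphi$ applied to the previous error, plus a noise term.

In the invariant model there are finitely many delivery patterns in the boxes. So the conditional standard deviation of the noise term is at most a constant $c_J$. For $b$ a multiple of $J$, the triangle inequality gives
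\begin{equation}\label{eq:rec}
\sigma_{b+J}(i)\le\Gamma_i\max_{|i'-i|\le J^2+r}\sigma_b(i')+c_J ,
\end{equation}
where $\Gamma_i$ is the gain for the boxes centered at $i$. The gain depends only on the deliveries in the current block, so it is independent of $\sigma_b$. With $s_b=\sup_i\E[\sigma_b(i)^\kappa]$, we get
\[
s_{b+J}\le2^\kappa(2J^2+2r+1)^d\,e^{-cJ}s_b+(2c_J)^\kappa .
\]
Fix $J$ so large that the coefficient of $s_b$ is below $1$. Then $s_b$ is bounded along multiples of $J$. Open-loop prediction covers the steps in between.

In the heterogeneous model, $c_J$ must also be uniform over the coefficients. The finitely many coefficients that enter \eqref{eq:dual} range over a compact set, by \eqref{eq:hetero}. Fix one array of coefficients and its multipliers $c_j$, for every delivery pattern. For all nearby arrays, the same multipliers give \eqref{eq:dual} with a functional of norm at most $\Gamma+e^{-J}$, where $\Gamma$ is the gain of the fixed array. Cover the compact set by finitely many such neighborhoods. Then \eqref{eq:rec} holds with a uniform $c_J$, and with $\Gamma_i+e^{-J}$ in place of $\Gamma_i$. Lemma~\ref{lem:gain} is uniform over the arrays, so the rest of the argument is unchanged.
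\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:hetero}}\label{sec:proofs}

Given the delivered sets, the Kalman filter minimizes the mean-squared error at every site. So stability of a local filter implies stability of the RRE. Theorem~\ref{thm:hetero} now follows from Lemma~\ref{lem:spread} and Proposition~\ref{prop:filter}, with $\kappa=2\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Assume (E.1) and $(1-p)e^{2\alpha\beta_0}<1$, and put $\kappa=2\alpha$. Propositions~\ref{prop:H} and~\ref{prop:filter} give a local estimator of $Ox_{mb}$. For $k=mb+t$ with $0\le t<m$, its block corresponding to $CF^t$ is an estimate $\widehat y_k$ of $Cx_k$. The conditional root-mean-square error of $\widehat y_k$ at each site has a bounded $\kappa$-th moment.

It remains to pass from outputs to states. By D.1, the steady-state Kalman gain of $(F(z),C(z))$ exists and is continuous on $\mathbb T^d$, because the stabilizing Riccati solution depends continuously on the data \cite{LR}. Its Fourier coefficients are real. A Fej\'er approximation gives a real finite-range gain $L$ such that $F(z)-L(z)C(z)$ has spectral radius below $1$ on all of $\mathbb T^d$.

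By compactness, $(F-LC)^j$ has coefficients of norm at most $c\rho^j$ for some $\rho<1$. At most $c(1+j)^d$ of them are nonzero. Run the local observer
\[
\widehat x_{k+1}=F\widehat x_k+L(\widehat y_k-C\widehat x_k),\qquad\widehat x_0=0 .
\]
Its error $\widetilde x_k=\widehat x_k-x_k$ satisfies
\[
\widetilde x_{k+1}=(F-LC)\widetilde x_k+L(\widehat y_k-Cx_k)-w_k .
\]
The conditional root-mean-square error at a site is therefore at most a series $\sum_jt_jZ_j$. Here the $Z_j\ge0$ have bounded $\kappa$-th moments, and the deterministic weights $t_j\ge0$ have $\sum_jt_j^{\min(1,\kappa)}$ bounded. Use Minkowski's inequality if $\kappa\ge1$, and subadditivity of $x^\kappa$ if $\kappa<1$. This proves (b), and hence (a).

\emph{Necessity.} Assume (E.2). Let $g$ be any glider, and choose a site $i_0$ with $g(i_0)\ne0$. Its periodization $g_n$ on $V_n$ satisfies $F^\tau g_n=\Lambda z^ug_n$ and has at most $W$ nonzero readings per period. Its Euclidean norm is bounded in $n$, and $g_n(i_0)\to g(i_0)$.

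Fix $i$, $k$ and $j\le k/\tau$. Let $h$ be the translate of $g_n$ with $(F^{j\tau}h)(i)=\Lambda^jg_n(i_0)$, and start it at epoch $k-j\tau$. With probability at least $(1-p)^{jW}$, none of its nonzero readings before epoch $k$ is delivered.

Let $h'$ be the real or the imaginary part of $h$. We have $P_{k-j\tau}\succeq I\otimes Q\succeq c\,h'h'^T$. If $C_\I h'=0$, then \eqref{eq:rre} gives $f_\I(c\,h'h'^T)\succeq c\,(Fh')(Fh')^T$. By monotonicity and induction, on the event above,
\[
P_k\succeq c\,(F^{j\tau}h')(F^{j\tau}h')^T .
\]
One of the two choices of $h'$ yields, for all large $n$,
\begin{equation}\label{eq:low}
\Prb\big(e_k(i)\ge c|\Lambda|^{2j}\big)\ge(1-p)^{jW},\qquad 0\le j\le k/\tau .
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\E[e_k(i)^\alpha]\ge c^\alpha\big(1-|\Lambda|^{-2\alpha}\big)\sum_{1\le j\le k/\tau}\big(|\Lambda|^{2\alpha}(1-p)^W\big)^j .
\end{equation}
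The right side diverges as $k\to\infty$ unless $|\Lambda|^{2\alpha}(1-p)^W<1$.

\emph{Conclusion.} For every $\alpha$, we have shown that $(1-p)e^{2\alpha\beta_0}<1$ implies (b) and (a). We have also shown that (a) implies $(1-p)e^{2\alpha\ln|\Lambda|/W}<1$ for every glider. Varying $\alpha$ gives $\ln|\Lambda|/W\le\beta_0$ for every glider. Thus $\beta=\beta_0$, and the supremum is attained if it is positive. Applying \eqref{eq:sum} to an extremal glider completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
The upper bound follows from Theorem~\ref{thm:main}, monotone convergence and Markov's inequality. For the lower bound, apply \eqref{eq:low} to an extremal glider, with the least $j$ such that $c|\Lambda|^{2j}>x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gossip}]
Condition on the filter swaps. By Proposition~\ref{prop:gossip}, (E.1) holds. The bound in Theorem~\ref{thm:main} does not depend on the swaps, so sufficiency follows. On the complete graph, $1-p=e^{-\gamma_0}$, and (c) reads $\gamma_0>2\alpha\beta$.

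For necessity, the only difference from (E.2) is that the filter always receives the observation of its current host. Over $j\tau$ epochs, these extra readings meet at most $jW$ of the $n^d$ translates of an extremal glider. So for $j\le n^d/(2W)$, inequality \eqref{eq:low} holds for at least half of the sites. The average of $\E[e_k(i)^\alpha]$ over the sites is then at least half of the right side of \eqref{eq:sum}, with the sum restricted to $j\le n^d/(2W)$. If $\gamma_0\le2\alpha\beta$, this is unbounded as $k,n\to\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

In the examples, $d=1$ and $\lambda>1$.

\textbf{Reaction--diffusion:} Let $F(z)=\lambda+\epsilon(z+z^{-1})$ and $C=1$. For $\epsilon=0$, a single site is a glider and $p_c=1-\lambda^{-2}$, as in \cite{Sinopoli}. For every $\epsilon\ne0$, Proposition~\ref{prop:dich} gives $p_c=0$, although the spectral radius has increased.

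\textbf{A flat band:} Let $F(z)=\lambda I+\epsilon\,\zeta(z)\zeta(z^{-1})^T$, with $\zeta(z)=(1,1+z)^T$ and $\epsilon>0$. Give each of the two coordinates its own sensor. The eigenvalues are $\lambda$ and $\lambda+\epsilon(3+z+z^{-1})$. The second is more unstable, but it carries no glider. The gliders are the nonzero Laurent multiples of $(1+z^{-1},-1)^T$, and the sparsest has three nonzero readings. Hence $p_c=1-\lambda^{-2/3}$.

\textbf{Amplified waves with partial observation:} For $0<\vartheta\le1$, let
\[
F(z)=\begin{pmatrix}\lambda\big(\vartheta(z+z^{-1})+2-2\vartheta\big)&-\lambda^2\\1&0\end{pmatrix},\qquad C=(1,\ 0).
\]
This pair is observable for every $z$. For $\vartheta=1$ the eigenvalues are $\lambda z^{\pm1}$. Pulses then travel without spreading, and $p_c=1-\lambda^{-2}$. For $\vartheta<1$ the trace has three terms. A monomial eigenvalue $\mu$ would give the trace $\mu+\lambda^2/\mu$, which has at most two. Hence $p_c=0$.

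\section{Conclusions}\label{sec:concl}

We have determined the delivery rate at which the random Riccati equation of a spatially invariant field has a bounded error per site, uniformly in the size of the field. The threshold is set by gliders alone, and a local filter attains it. It vanishes for generic dynamics and for heterogeneous couplings with invertible extreme coefficients.

The constants in our sufficiency proof are very large, and Theorem~\ref{thm:price} shows that the error must grow exponentially in $1/p$. We have not determined the exact constant in that exponent. The exact threshold when estimates, as well as observations, are lost also remains open.

\appendices

\section{Proof of Proposition~\ref{prop:gossip}}\label{app:gossip}

Fix the collecting node $o$, and let $\gamma(x,y)$ be the link rates. Let $\phi_t(x)$ be the probability that a token started at $x$ has not visited $o$ by time $t$. For tokens at distinct nodes $x_1,\dots,x_s$, put $\Phi_t=\prod_j\phi_t(x_j)$. Let $\mathcal G$ be the generator of their joint motion.

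A swap of two of these tokens leaves $\Phi_t$ unchanged. So, when no $x_j$ equals $o$,
\[
\partial_t\Phi_t-\mathcal G\Phi_t=\sum_{j<j'}\gamma(x_j,x_{j'})\big(\phi_t(x_j)-\phi_t(x_{j'})\big)^2\prod_{l\ne j,j'}\phi_t(x_l)\ \ge\ 0 .
\]
The probability that all the tokens avoid $o$ solves the same equation with zero right side, and has the same initial and boundary values. By the comparison principle, it is at most $\Phi_t$. At the end of the epoch, $\Phi_t\le(1-p)^s$.

On the complete graph, exactly $|S|$ links join $o$ to a token of $S$ until one of these tokens arrives. The first arrival therefore occurs at rate $\gamma_0|S|$.

\section{Proof of Lemma~\ref{lem:disp}}\label{app:disp}

There are finitely many eigenvalues, so we fix a dispersive eigenvalue $\mu$. Let $\Bbbk_j$ be the algebraic closure of the field generated over $\C$ by the variables other than $z_j$.

We first show that, for some $j$, there is no relation $\mu^sz_j^t\in\Bbbk_j$ with integers $s\ne0$ and $t$. Otherwise we could choose a common $s\geq 1$ and exponents $t_j$ such that $\mu^s\prod_jz_j^{t_j}$ lies in every $\Bbbk_j$. This element is killed by every $\partial/\partial z_j$, so it is constant. Then $\mu$ would be monomial. Fix such a $j$.

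Fix a Jordan basis of left generalized eigenvectors of $A$ for $\mu$. It consists of chains with $\psi_l(A-\mu I)=\psi_{l-1}$ and $\psi_0=0$. By hypothesis, some basis vector does not annihilate $X$. Let $\psi$ be the first such vector in its chain. Then
\begin{equation}\label{eq:unit}
\psi A^bX=\mu^b\,\psi X\ne0 .
\end{equation}

Let $\mathbb K$ be the function field over $\Bbbk_j$ generated by $z_j$, $\mu$ and the entries of the basis. Let $S$ consist of the zeros and poles of $z_j$, of $\mu$, and of the nonzero entries. Neither $\mathbb K$ nor $S$ depends on $X$ or $b$.

Expand $X$ and $A^bX$ into monomials in \eqref{eq:unit}. This gives a vanishing sum of
\[
\nu\le M\big(|\supp X|+|\supp A^bX|\big)
\]
nonzero terms, with no zeros or poles outside $S$. Partition it into minimal vanishing subsums. The terms from the right side of \eqref{eq:unit} do not sum to zero. So some minimal subsum contains a term from each side.

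The ratio of these two terms is $\mu^bz_j^t$, for some integer $t$, times an element of $\Bbbk_j$ and a ratio of two entries of $\psi$. By \eqref{eq:BM},
\[
\deg(\mu^bz_j^t)\le c'(\nu^2+1).
\]
By the choice of $j$, the divisors of $\mu$ and $z_j$ are linearly independent over $\mathbb Q$, and hence over $\R$. Therefore
\[
\deg(\mu^bz_j^t)=\tfrac12\,\|b\dv\mu+t\dv z_j\|_1\ge cb
\]
for all $t$. Combining the last two bounds proves the lemma.

\section{Proof of Proposition~\ref{prop:H}}\label{app:H}

Let $X_b=A^bX_0$ satisfy the hypotheses of property $H$, and put $\varepsilon=\min(1/4,\eta/(2a))$. Below, $\mathrm O(1)$ denotes a bound that depends only on the system, $K$ and $\eta$. Call a step $b<J$ \emph{light} if $\wt(X_b)\le K_1:=4K/\varepsilon$. At most $\varepsilon J/4$ steps are not light.

\emph{Step 1: no dispersive component.} There is a light step $b\ge J/2$. For large $J$, Lemma~\ref{lem:disp} then shows that $X_0$ has no dispersive component. Put
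\[
B=A^\ell,\qquad\chi_v(T)=\prod_{\lambda\in\mathcal L_v}(T-\lambda z^v)^M ,
\]
for the finitely many $v$ with $\mathcal L_v\ne\emptyset$. The operator $A^M$ kills the nilpotent component, so $\prod_v\chi_v(B)X_M=0$. If there is no such $v$, then $X_M=0$ and we are done.

\emph{Step 2: fields with one velocity.} Suppose that $\chi_v(B)Y=0$ and $|\supp Y|=\mathrm O(1)$. Put $B_v=z^{-v}B$. Then
\begin{equation}\label{eq:const}
\prod_{\lambda\in\mathcal L_v}(B_v-\lambda I)^MY=0 .
\end{equation}
This relation has constant coefficients. So all the fields $B_v^jY$ lie in the span of the first $M^2$ of them. It follows that $\supp A^bY$ stays within distance $\mathrm O(1)$ of $\supp Y+(b/\ell)v$, for all $b\ge0$.

In particular, $\wt(A^bY)=\mathrm O(1)$. Moreover, for two such fields with different $v$, the supports come within any given distance $\mathrm O(1)$ at only $\mathrm O(1)$ steps. This holds wherever the initial supports lie.

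\emph{Step 3: separating the velocities.} The polynomials $\chi_v$ are pairwise coprime over $\C(z)$. So there are a nonzero Laurent polynomial $D(z)$ and polynomials $U_v(T)$ with Laurent coefficients such that
\[
D=\sum_vU_v(T)\prod_{v'\ne v}\chi_{v'}(T).
\]
Substitute $T=B$ and apply both sides to $X_M$. This gives $DX_M=\sum_vH_v$, where $H_v\in\mathcal M$, $\chi_v(B)H_v=0$ and $|\supp H_v|=\mathrm O(1)$.

Let $\rho$ be the range of $D$. By Step 2, for large $J$ there is a light step $b_1\in[M,\varepsilon J]$ at which the supports of the fields $A^{b_1-M}H_v$ are more than $2\rho K_1$ apart.

Split $X_{b_1}$ into clusters by linking support points within distance $2\rho$. The products of $D$ with these clusters are nonzero. Their supports are disjoint and have diameter at most $2\rho K_1$. Their sum is $\sum_vA^{b_1-M}H_v$. So each product is supported within the support of exactly one $A^{b_1-M}H_v$.

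Let $Y_v$ be the sum of the clusters assigned to $v$. Then $DY_v=A^{b_1-M}H_v$. Since $D$ can be cancelled, we obtain
\[
X_{b_1}=\sum_vY_v,\qquad Y_v\in\mathcal M,\qquad\chi_v(B)Y_v=0,\qquad\|Y_v\|\le\|X_{b_1}\|,\qquad|\supp Y_v|\le K_1 .
\]
Put $J'=J-b_1$. By Step 2, the fields $A^bY_v$ have disjoint supports except at $\mathrm O(1)$ steps. Hence, for each $v$,
\begin{equation}\label{eq:wv}
\sum_{b<J'}\wt(A^bY_v)\le W+\mathrm O(1).
\end{equation}

\emph{Step 4: growth of one velocity component.} Fix $v$ with $Y_v\ne0$. The span of the fields $B_v^jY_v$ is a finite-dimensional subspace of $\mathcal M$. Let $\lambda\in\mathcal L_v$ be an eigenvalue of $B_v$ of largest modulus on this span, with eigenvector $Y^*$.

The minimal polynomial of $B_v$ on the span divides the polynomial in \eqref{eq:const}, so it belongs to a finite list. Reducing $T^j$ modulo it gives
\begin{equation}\label{eq:grow}
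\|A^{J'}Y_v\|\le\mathrm O(1)\,J^{M^2}\max(1,|\lambda|)^{\lfloor J'/\ell\rfloor}\|Y_v\| .
\end{equation}

Suppose that $|\lambda|>1$, and let $W^*=\sum_{b<\ell}\wt(A^bY^*)$, which is $\mathrm O(1)$. For each of these $W^*$ nonzero readings, select a nonzero coordinate, say of $A^bY^*$ at site $i$. Consider the same coordinate of $A^bB_v^jY_v$ at site $i$, as a function of $j$.

By \eqref{eq:const}, this is a linear recurrence sequence of order at most $M^2$, with roots in $\mathcal L_v$. It is not identically zero, because $Y^*$ is a combination of the $B_v^jY_v$. By the choice of $\ell$ and Schmidt's theorem, it has $\mathrm O(1)$ zeros.

Each nonzero term gives a nonzero reading of $A^{b+j\ell}Y_v$ at site $i+jv$, and all the readings obtained in this way are distinct. Together with \eqref{eq:wv}, this shows that
\[
W^*\lfloor J'/\ell\rfloor\le W+\mathrm O(1).
\]
By Lemma~\ref{lem:lift}, $\ln|\lambda|\le\beta_0W^*$. Therefore $|\lambda|^{\lfloor J'/\ell\rfloor}\le e^{\beta_0W+\mathrm O(1)}$.

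Finally, sum \eqref{eq:grow} over $v$ and use $\|X_{b_1}\|\le e^{a\varepsilon J}\|X_0\|$. For large $J$,
\[
\|X_J\|\le\mathrm O(1)\,J^{M^2}e^{\beta_0W+\eta J/2}\|X_0\|\le e^{\beta_0W+\eta J}\|X_0\| .
\]

\section{Proof of Theorem~\ref{thm:price}}\label{app:price}

Write $R=R_1$, and let $P_{k|k}$ be the filtered covariance. Condition on the delivered sets, and let $\iota_k$ be twice the mutual information between $x_k$ and the observations of epoch $k$, given the past observations. Process the sensors in a fixed order. The chain rule gives
\[
\iota_k=\sum_{i\in\I_k}\ln\det(I+R^{-1}\Sigma_i),
\]
where $\Sigma_i$ is the covariance of $x_k(i)$ given the past and the delivered observations that precede $i$. The matrix $\Sigma_i$ is independent of the event $i\in\I_k$, and $P_{k|k}(i,i)\preceq\Sigma_i\preceq P_k(i,i)$. By translation invariance,
\begin{equation}\label{eq:iota}
pn^d\,\E\ln\big(1+c\tr P_{k|k}(0,0)\big)\le\E\iota_k\le pn^dm\,\E\ln\big(1+c'e_k(0)\big).
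\end{equation}

\emph{Upper bound.} The sum $\sum_{k<T}\iota_k$ is twice the information that the delivered observations carry about the trajectory. It can only increase if all observations are delivered. In that case $P_k\preceq cI$, so the sum is at most $cn^dT$.

The left side of \eqref{eq:iota} is nondecreasing in $k$, because $P_k$ is stochastically increasing. Hence $\E\ln(1+\tr P_{k|k}(0,0))\le c/p$ for every $k$. Since $F$ has finite range, $e_{k+1}(0)$ is at most a constant times $1+\sum_j\tr P_{k|k}(j,j)$, with the sum over a bounded number of sites. The upper bound follows.

\emph{Lower bound.} We may assume that $h_n>0$. Let $\Pi$ be the quotient map onto the strictly unstable part of $F$. Then $\Pi F=F_u\Pi$, with $\ln|\det F_u|=n^dh_n$. The observations carry no more information about $\Pi x_k$ than about $x_k$. Hence
\[
\ln\det(\Pi P_{k+1}\Pi^T)\ge2n^dh_n+\ln\det(\Pi P_k\Pi^T)-\iota_k .
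\]
For fixed $n$, the upper bound shows that $\E\ln\det(\Pi P_k\Pi^T)$ is bounded in $k$. Summing over $k$ gives $\sup_k\E\iota_k\ge2n^dh_n$. The right side of \eqref{eq:iota} now gives the lower bound.

\end{document}
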